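\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{assumption}{Working assumption}
\newtheorem*{Mtheorem}{Main Theorem}

\begin{document}

\title[Equivariant K-semistability]{Equivariant K-semistability of log Fano pairs in positive characteristic}
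\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,\Delta)$ be a log Fano pair over an algebraically closed field of characteristic $p>0$, and let $G$ be an algebraic group of automorphisms of it. We prove that if the stability threshold $\delta(X,\Delta)$ is less than one, then it equals its $G$-equivariant version. Thus K-semistability can be tested on $G$-invariant divisors, in every dimension and for every $p$. In particular, all homogeneous Fano varieties are K-semistable, including those with non-reduced stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a log Fano pair over an algebraically closed field $k$, and let $G$ be a closed subgroup of the linear algebraic group $\Aut(X,\Delta)$. A prime divisor $E$ over $X$ has a log discrepancy $A(E)$ and an expected vanishing order $S(E)$. The stability threshold $\delta(X,\Delta)$ is the infimum of $A(E)/S(E)$. In this paper, K-semistable means $\delta\geq 1$. In characteristic zero this is equivalent to the definition by test configurations \cite{Fu,Li,FO,BJ}.

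In characteristic zero, K-semistability can be tested equivariantly, and many of the known examples are obtained in this way. Analytic proofs were given by Datar and Sz\'ekelyhidi for Fano manifolds and reductive groups \cite{DS}, and by Liu and Zhu for finite groups \cite{LZ}. Zhuang settled the general case algebraically. He also showed that a threshold $\delta<1$ is the infimum of $A/S$ over invariant divisors \cite[Theorems 1.1 and 1.2]{Zhuang}. A second algebraic proof of the criterion follows from \cite{XZ1}. Both algebraic proofs use resolution of singularities and consequences of Kodaira-type vanishing, and such vanishing fails in characteristic $p$, even on smooth Fano varieties \cite{To}. In characteristic $p$, Odaka and Sano note that their $\alpha$-invariant criterion holds up to dimension three \cite{OS}, and Pande studies a Frobenius version of the $\alpha$-invariant \cite{Pa}. We know of no earlier result there comparing $\delta$ with its equivariant version for a general group.

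The Main Theorem gives this comparison in positive characteristic: $\min(\delta,1)=\min(\delta_G,1)$. No condition is imposed on $p$, on the dimension, or on $F$-singularities. It follows that homogeneous Fano varieties are K-semistable, and that K-semistability passes to crepant Galois covers, even wildly ramified ones.

The proof constructs a canonical destabilizing filtration, which is invariant because it is unique. As in Kempf's theory \cite{Ke}, it is the point of least norm in a convex set. The convexity needed is that of a Ding-type functional. In characteristic zero, convexity of this kind comes from multiplier ideals \cite{XZ1,BLXZ}. We obtain it by counting jets. We take a curve having prescribed contact with two divisors, degenerate it so that all the contact points collide, and read off a new valuation from the limit. The degeneration is Pinkham's \cite{Pi}, and the parameter space is adapted from Drinfeld's finite-dimensional model of arc spaces \cite{Dr}. The error caused by the genus is removed with the Frobenius morphism, as in Mori's work \cite{Mo}.

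Xu and Zhuang recently proved that in characteristic zero the tangent sheaf of a K-semistable Fano variety is slope polystable \cite[Theorem 1.1]{XZ2}. The last section shows that in every positive characteristic it need not even be semistable.

\section{Valuations and jets}

In this section the characteristic of $k$ is arbitrary.

A \emph{divisorial valuation} of a function field $K/k$ is $v=b\ord_E$, where $E$ is a prime divisor on a normal model and $b\geq 0$ is rational. The trivial valuation is allowed. For a nonzero rational form $\omega$ of top degree and $\varphi\in K^*$, put
$$
a_v(\omega)=b(1+\ord_E\omega),\qquad a_v(\varphi\,\omega^{\otimes r})=v(\varphi)+r\,a_v(\omega).
$$

\begin{lemma}\label{lem:restrict}
Let $K\subset K'$ be function fields, let $w$ be a discrete valuation of $K'/k$ with rational values, and let $v=w|_K$.
\begin{enumerate}
\item If $w$ is divisorial, so is $v$. The converse holds if $K'/K$ is finite.
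\item Suppose that $w$ is divisorial. Let $\omega$ be a top form of $K$, and let $\xi_1,\dots,\xi_l\in K'^*$ be such that $\omega'=\omega\wedge\dlog\xi_1\wedge\dots\wedge\dlog\xi_l$ is a nonzero top form of $K'$. Then $a_w(\omega')\geq a_v(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zariski's criterion \cite[Lemma 2.45]{KM}, a nontrivial discrete valuation is divisorial exactly when the transcendence degree of its residue field is one less than that of the function field. The residue field extension has transcendence degree at most that of $K'/K$. This gives (1).

A wedge product of logarithmic differentials has at most a simple pole along any prime divisor, so $a_w$ is non-negative on it. Using local coordinates, choose such a product $\omega_0$ on $K$ with $a_v(\omega_0)=0$, and write $\omega=\varphi\,\omega_0$. Then $a_w(\omega')\geq w(\varphi)=a_v(\omega)$.
\end{proof}

Let $X$ be a normal projective variety of dimension $n\geq1$. Let $\Delta$ be an effective $\Q$-divisor such that $-(K_X+\Delta)$ is ample. Fix $r$ such that $r\Delta$ is integral, $L=-r(K_X+\Delta)$ is very ample, and
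$$R=\bigoplus_{m\geq0}R_m=\bigoplus_{m\geq 0}H^0(X,mL)$$
is generated by $R_1$. The log discrepancy of $v$ is $A(v)=a_v(\omega)/r$, where $\omega$ generates $\cO_X(r(K_X+\Delta))$ at the centre of $v$. We assume that $(X,\Delta)$ is \emph{log Fano}, that is, $A(E)>0$ for every prime divisor $E$ over $X$.

A \emph{filtration} of $R_m$ is a function $F:R_m\setminus\{0\}\to\R$, invariant under $k^*$, such that $F(s+s')\geq\min(F(s),F(s'))$. A basis $(s_i)$ is \emph{adapted} to $F$ if $F(\sum c_is_i)=\min_{c_i\neq0}F(s_i)$. Any two filtrations have a common adapted basis. We write $\mean(F)$ for the average of the $F(s_i)$, and put $\|F\|^2=\sum F(s_i)^2$. Neither depends on the adapted basis.

For a finite nonempty set $\bE$ of prime divisors over $X$, put
$$
\ord_\bE=\min_{E\in\bE}\ord_E,\qquad S_m(\bE)=\frac{\mean(\ord_\bE|_{R_m})}{rm},\qquad S(\bE)=\lim_{m\to\infty}S_m(\bE).
$$
The limit exists by \cite[Theorem 1.11]{BC}. The next estimate is due to Blum and Jonsson \cite{BJ}. We include a proof because they work in characteristic zero.

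\begin{lemma}\label{lem:uniform}
For every $\varepsilon>0$ there is $m_0$ such that $S_m(\bE)\leq(1+\varepsilon)S(\bE)$ for all $m\geq m_0$ and all $\bE$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\R^n$ be the Okounkov body of $L$ for a flag valuation $\val$, so that $\dim R_m\sim\vol(\Pi)m^n$. The concave transform of $\ord_\bE$ \cite[Section 1]{BC} is a concave function $\chi\geq0$ on $\Pi$ with mean value $rS(\bE)$. It satisfies $\chi(\val(s)/m)\geq\ord_\bE(s)/m$ for $0\neq s\in R_m$.

Choose an adapted basis $(s_i)$ of $R_m$ with distinct values $\val(s_i)$. Fix a coordinate cube $Q\subset\Pi$ of side $\rho$, and put $\eta=1/(1+m\rho)$. The cubes $(1-\eta)\val(s_i)/m+\eta Q$ lie in $\Pi$, have side $(1-\eta)/m$, and have disjoint interiors. On the $i$-th cube, $\chi\geq(1-\eta)\ord_\bE(s_i)/m$. Therefore
$$\vol(\Pi)\,S(\bE)\geq(1-\eta)^{n+1}m^{-n}\dim R_m\cdot S_m(\bE),$$
and the lemma follows.
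\end{proof}

Write $J_\ell(Y)$ for the scheme of maps $\Spec k[t]/(t^\ell)\to Y$. We will often use the following consequence of the Smith normal form. A square matrix over $k[[t]]$ whose determinant has order $j$ has, modulo $t^\ell$, a kernel of dimension at most $j$, with equality if $\ell\geq j$.

Let $x_1,\dots,x_d,y_1,\dots,y_c$ be coordinates on $\A^{d+c}$. Let $V$ be the subscheme defined by $c$ polynomials $f_1,\dots,f_c$, and put $h=\det(\partial f/\partial y)$. Let $Z$ be an irreducible component of $V$ on which $h$ is not identically zero. Then $x:Z\to\A^d$ is generically \'etale. Put
$$dx=dx_1\wedge\dots\wedge dx_d,\qquad \theta=dx/h.$$
Let $H$ be a polynomial divisible by $h$ which vanishes on the other components of $V$, but not on $Z$.

The following lemma is a form of the correspondence between cylinders and divisorial valuations of \cite{ELM}, which was extended to positive characteristic in \cite{Zhu,IR}.

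\begin{lemma}\label{lem:upper}
Let $e\geq1$ and $\ell>2e$. Let $W\subset J_\ell(V)$ be an irreducible locally closed subset along which $H$ has order $e$. There is a divisorial valuation $w$ of $k(Z)$, non-negative on $k[Z]$, such that
$$\dim W\leq d\ell-a_w(\theta),$$
and such that $w(\psi)$ is the generic order of $\psi$ along $W$ for every factor $\psi$ of $H$.
\end{lemma}

\begin{proof}
Let $e'\leq e$ be the generic order of $h$. The tangent spaces to the fibres of $x:W\to J_\ell(\A^d)$ lie in the kernel of $\partial f/\partial y$. So the image has codimension
\begin{equation}\label{eq:gamma}
\gamma\leq d\ell-\dim W+e'.
\end{equation}
Extend the $x$-coordinates of the generic point of $W$ to power series, with new independent variables as coefficients in all degrees $\geq\ell$. By Hensel's lemma we obtain an arc $\alpha$ on $V$ with these $x$-coordinates, which agrees with the generic jet modulo $t^{\ell-e'}$. As $\ell-e'>e$, the orders of the factors of $H$ are unchanged. In particular $\alpha$ lies on $Z$. No nonzero polynomial in $x$ vanishes on $\alpha$, so $\alpha$ is dominant. Thus $w=\ord_t\alpha^*$ is a valuation of $k(Z)$, and it is nontrivial because $w(H)=e$.

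Let $\pi:Y\to\A^d$ be generically \'etale with $Y$ smooth, and let $E\subset Y$ be a smooth divisor. Suppose that $x\circ\alpha$ lifts to $Y$, with order $i$ along $E$ and order $j$ along the Jacobian of $\pi$. We claim that
\begin{equation}\label{eq:ij}
i+j\leq\gamma.
\end{equation}
For large $\ell'$, let $U\subset J_{\ell'}(Y)$ be the set of jets with these two orders. Then $\dim U\leq d\ell'-i$. The kernel of $d\pi$ on $(t^{\ell'-j}k[t]/t^{\ell'}k[t])^d$ has dimension $j$. Adding an element of this kernel to a jet in $U$ changes neither its image under $\pi$ nor the two orders. Hence $\dim\pi(U)\leq d\ell'-i-j$. But $\pi(U)$ contains the truncation of $x\circ\alpha$, whose closure has codimension $\gamma$. This proves \eqref{eq:ij}.

Now blow up the centre of $w|_{k(x)}$ on $\A^d$ repeatedly, shrinking at each step so that the centre is smooth. As long as the centre is not a divisor, each blow-up increases $j$. By \eqref{eq:ij} the process stops. So $w|_{k(x)}$ is divisorial, and so is $w$ by Lemma \ref{lem:restrict}. Write $w=i\ord_E$, with $E$ a smooth divisor on a smooth variety $Y$ mapping birationally to $Z$. Then \eqref{eq:ij} says that $a_w(dx)\leq\gamma$. Since $a_w(\theta)=a_w(dx)-e'$, the lemma follows from \eqref{eq:gamma}.
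\end{proof}

\section{The main result}

\begin{assumption}
From now on, $k$ has characteristic $p>0$.
\end{assumption}

Let $G\subset\Aut(X,\Delta)$ be a closed reduced subgroup. A \emph{$G$-invariant divisor} over $X$ is a finite $G$-orbit $\bE$ of prime divisors over $X$. If $G$ is connected, this is a single invariant prime divisor. Let $A(\bE)$ be the common log discrepancy of the members of $\bE$, and put
$$\delta_G(X,\Delta)=\inf_\bE\frac{A(\bE)}{S(\bE)}.$$
The infimum of the empty set is $+\infty$. Since $S(\bE)\leq S(E)$ for $E\in\bE$, we have $\delta_G\geq\delta$.

\begin{Mtheorem}
If $\delta(X,\Delta)<1$, then $\delta(X,\Delta)=\delta_G(X,\Delta)$. In particular, $(X,\Delta)$ is K-semistable if and only if $A(\bE)\geq S(\bE)$ for every $G$-invariant divisor $\bE$ over $X$.
\end{Mtheorem}

Most of the work goes into the next statement, in which the group plays no role.

\begin{proposition}\label{prop:sum}
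Let $v_1,v_2$ be divisorial valuations of $k(X)$, let $(s_i)$ be a basis of $R_m$, and let $\varepsilon>0$. There exist a divisorial valuation $v$ and a number $\lambda\geq0$ such that
$$
v(s_i)+rm\lambda\geq v_1(s_i)+v_2(s_i)\ \text{ for all } i,\qquad A(v)+\lambda\leq A(v_1)+A(v_2)+\varepsilon.
$$
\end{proposition}

We may assume that $v_j=b_j\ord_{E_j}$ with $b_j>0$ for $j=1,2$. We work on the cone $Z=\Spec R\subset\A^{d+c}$, where $d=n+1$. Let $Z^\circ\subset Z\setminus\{0\}$ be the preimage of the smooth locus of $X$.

A nonzero $\xi\in R_1$ is a function on $Z$. It also defines a rational $r$-canonical form $\omega_\xi=\xi^{-1}$ on $X$, which generates $\cO_X(r(K_X+\Delta))$ where $\xi\neq0$. The $r$-canonical form
$$\Omega=\xi\cdot\omega_\xi\wedge(\dlog\xi)^{\otimes r}$$
on $Z$ is independent of $\xi$. Along the preimage of a prime divisor $E$ over $X$ it has order $r(A(E)-1)$. Since $\Delta$ is effective, $\Omega^{-1}$ is regular on $Z^\circ$.

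Choose homogeneous $f_1,\dots,f_c$ in the ideal of $Z$, and number the coordinates, so that $h$ is nonzero on $Z$. This gives $V$ and $\theta$ as in the previous section. Write
$$\Omega=(\varphi_1/\varphi_2)\,\theta^{\otimes r}$$
with homogeneous polynomials $\varphi_1,\varphi_2$. Choose $H$ as in the previous section, and in addition homogeneous, divisible by $\varphi_1\varphi_2$ and by polynomials representing the $s_i$, and with $\ord_{E_j}(H)>0$.

Finally, choose a birational morphism $X_j\to X$ with $X_j$ smooth and $E_j\subset X_j$ a smooth divisor. Let $Y_j=X_j\times_X(Z\setminus\{0\})$, and let $\widetilde E_j\subset Y_j$ be the preimage of $E_j$. We shrink $X_j$ so that the divisors of $H$ and $\Omega$ on $Y_j$ are supported on $\widetilde E_j$. None of these choices depends on $\varepsilon$.

\begin{lemma}\label{lem:curve}
For every $\varepsilon>0$ there exist integers $N,M>0$, a smooth projective curve $C$ of genus $g$, a point $P\in C$, a morphism $u_0:C^\circ=C\setminus\{P\}\to Z$ with $u_0^*H\neq0$, and disjoint sets $\Sigma_0,\Sigma_1,\Sigma_2$ of zeros of $u_0^*H$, with the following properties. Here $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_2$ and $e_z=\ord_z u_0^*H$.
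\begin{enumerate}
\item For homogeneous $s\in R$, the pole of $u_0^*s$ at $P$ has order at most $M\deg s$. Equality holds for $s=H$.
\item For $j=1,2$, the map $u_0$ lifts to $Y_j$ near each $z\in\Sigma_j$. The lift meets $\widetilde E_j$ at $z$ with multiplicity $n_z$, and $\sum_{z\in\Sigma_j}n_z=Nb_j$.
\item The zeros of $u_0^*H$ outside $\Sigma$ are mapped into $Z^\circ$.
\item $g\leq\varepsilon N$ and $\sum_{z\in\Sigma_0}e_z\leq\varepsilon N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $P_j\in E_j$. We first construct an irreducible projective surface $T\to X$. If $n=1$, take $T=X\times\PP^1$. If $n\geq2$, take a general irreducible curve in $X_j$ through $P_j$, and let $C_j\subset X$ be the closure of its image. Let $T$ be the reduced intersection of $X$ with $n-2$ general hypersurfaces of large degree containing $C_1\cup C_2$. It is irreducible by Bertini's theorem.

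In both cases $H$ is nonzero on $T$. Only finitely many points of $T$ lie over the singular locus of $X$, because that locus has codimension at least two. Moreover, there is a birational morphism $T_j\to T$ such that $T_j$ maps to $X_j$ and has a closed point over $P_j$. For $n\geq2$, this $T_j$ is the strict transform of $T$.

Choose two distinct prime divisors $\Gamma_1,\Gamma_2$ over $T$, centred at these closed points of $T_1$ and $T_2$. Let $\widetilde T\to T$ be a resolution on which they appear, and let $\Gamma_1,\dots,\Gamma_l$ be all its contracted curves. For $j=1,2$, the map $\widetilde T\dashrightarrow X_j$ is defined at the generic point of $\Gamma_j$, and $\ord_{\Gamma_j}(E_j)>0$.

The intersection matrix of the $\Gamma_i$ is negative definite. So, given positive rational numbers $a_i$, some combination of the $\Gamma_i$ has degree $a_i$ on $\Gamma_i$ for all $i$. It becomes ample after we add the pull-back of a sufficiently ample divisor on $T$. Take $a_j=b_j/\ord_{\Gamma_j}(E_j)$ for $j=1,2$, and take the other $a_i$ so small that $\sum_{i\geq3}a_i\ord_{\Gamma_i}(H)\leq\varepsilon/2$.

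Let $C$ be a general member of the $N$-th multiple of this ample class, for $N$ sufficiently divisible. It meets each $\Gamma_i$ transversally in $Na_i$ points, and it avoids any prescribed finite set. Let $\phi:C\to X$ be the natural map, and put $\Sigma_j=C\cap\Gamma_j$ for $j=1,2$. The contacts with $E_j$ at the points of $\Sigma_j$ add up to $Nb_j$. Any other point of $C$ over the singular locus of $X$ lies on some $\Gamma_i$ with $i\geq3$, and the orders of $\phi^*H$ at these points add up to at most $\varepsilon N/2$.

Compose $\phi$ with a $k$-linear Frobenius morphism onto $C$. This multiplies $N$ and all the orders by the same power of $p$, and leaves $g$ unchanged. We may therefore assume that $2g\deg H\leq\varepsilon N/2$.

Choose $P$ with $\phi^*H(P)\neq0$, and choose $M$ such that $\cO_C(MP)\otimes\phi^*L^{-1}$ has degree $2g$. This line bundle has a section $\sigma$ which vanishes neither at $P$ nor at the zeros of $\phi^*H$. Define $u_0$ by $u_0^*s=\sigma^{\deg s}\phi^*s$. Let $\Sigma_0$ consist of the zeros of $u_0^*H$ outside $\Sigma_1\cup\Sigma_2$ that are not mapped into $Z^\circ$. The zeros of $\sigma$ contribute $2g\deg H$ to the sum in (4), and all four properties hold.
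\end{proof}

Fix such data, with $2\varepsilon\leq b_1$. Consider the flat family of affine curves
$$\cC=\Spec\bigoplus_{i\geq0}H^0(C,iP)\,\tau^i\ \longrightarrow\ \A^1=\Spec k[\tau].$$
Over $\tau\neq0$ it is $C^\circ\times\G_m$. Its fibre $\cC_0$ over $\tau=0$ is the monomial curve of the Weierstrass semigroup of $P$. The ring of $\cC_0$ has colength $g$ in its normalization $k[t]$, and it contains $t^{2g}k[t]$. Let $o\in\cC_0$ be the point $t=0$. For every $z\in C^\circ$, the section $\{z\}\times\G_m$ extends to a section of $\cC$ through $o$.

Let $\cN_e$ be the scheme of triples $(\tau,D,u)$, where
\begin{itemize}
\item $D$ is an effective Cartier divisor of length $e$ on $\cC_\tau$, and
\item $u:4D\to V$ is a morphism such that $u^*H$ generates the ideal of $D$ in $\cO_{4D}$.
\end{itemize}
The divisors form an open subscheme of the relative Hilbert scheme, and $\cN_e$ is locally closed in a Weil restriction of $V$ over it. So $\cN_e$ is of finite type.

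For a factor $\psi$ of $H$, let $|\psi|$ be the length of $\cO_{4D}/(u^*\psi)$. This function is locally constant on $\cN_e$. Indeed, if $H=\psi\psi'$, then local lifts of $u^*\psi$ and $u^*\psi'$ to $\cC_\tau$ multiply to an equation of $D$. Hence $|\psi|+|\psi'|=e$, and both terms are upper semicontinuous. In particular
$$\nu=(|\varphi_1|-|\varphi_2|)/r$$
is locally constant. These functions are sums of contributions from the points of $D$.

Let $I$ be the ideal of $D$. A \emph{modification} of $u$ is a map $u+(0,\zeta)$, where $\zeta\in(I^2/I^4)^c$ lies in the kernel of $u^*(\partial f/\partial y)$. As $I^2/I^4$ has square zero, it is again a map to $V$. It has the same $x$-coordinates as $u$ and the same numbers $|\psi|$. For $\tau\neq0$, the possible $\zeta$ form a vector space of dimension $|h|$.

Call a geometric point $(\tau,D,u)$ of $\cN_e$ \emph{good} if $\tau\neq0$, so that $D\subset C^\circ$, and
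\begin{itemize}
\item $D$ has multiplicity $e_z$ at every $z\in\Sigma$;
\item at every $z\in\Sigma_j$, $j=1,2$, the jet $u$ is a modification of the image of a jet on $Y_j$ having contact $n_z$ with $\widetilde E_j$;
\item at every point of $D$ outside $\Sigma$, the jet $u$ is a modification of a jet on $Z^\circ$.
\end{itemize}
The good points form a constructible set $\cG_e$, since they are the image of the scheme of finite type which parametrizes the auxiliary jets as well.

\begin{lemma}\label{lem:lower}
Every irreducible component $W$ of the closure $\overline{\cG_e}\subset\cN_e$ satisfies
$$\dim W\geq 1+4de+\nu(W)-N\bigl(A(v_1)+A(v_2)\bigr)-2\varepsilon N.$$
\end{lemma}

\begin{proof}
The set $\cG_e$ is a product. It has a factor $\G_m$ for $\tau$, one factor for each $z\in\Sigma$, and one factor for the part of $(D,u)$ outside $\Sigma$. We bound the dimensions of the components of each factor. Let $\nu_z$ be the contribution of $z$ to $\nu$, and let $\nu'$ be that of the part outside $\Sigma$.

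Let $z\in\Sigma_0$. In $J_{4e_z}(\A^{d+c})$, the factor is defined by $4ce_z+e_z$ equations and an open condition. Since $\nu_z\leq e_z$, its components have dimension at least
\begin{equation}\label{eq:bad}
4de_z-e_z\geq4de_z+\nu_z-2e_z.
\end{equation}

For the other factors, let $Y$ be $Y_1$, $Y_2$ or $Z^\circ$. Let $\cY$ be an irreducible locally closed set of pairs $(B,\tilde u)$, where $B$ is a divisor on $C^\circ$, and $\tilde u:4B\to Y$ is such that $\tilde u^*H$ cuts out $B$. The triples $(B,\tilde u,\zeta)$ form a vector bundle of rank $|h|$ over $\cY$. Consider the map sending such a triple to $B$ and the modified jet on $V$. A fibre of this map injects into the space of those $\tilde u$ having given $x$-coordinates. The tangent space to the latter is the kernel of the Jacobian matrix of $x:Y\to\A^d$. Its dimension is at most
$$\ord(dx)=|h|-\nu+\ord(\Omega)/r,$$
where orders are taken along formal arcs on $Y$ extending $\tilde u$, and summed over the points of $B$. So, for a general $\tilde u$, the image has dimension at least
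\begin{equation}\label{eq:image}
\dim\cY+\nu-\ord(\Omega)/r.
\end{equation}

Let $z\in\Sigma_j$ with $j=1,2$. Then $e_z=n_z\ord_{E_j}(H)\geq n_z$. The jets on $Y_j$ with contact $n_z$ form an irreducible variety $\cY$ of dimension $4de_z-n_z$, and $\ord(\Omega)/r=n_z(A(E_j)-1)$ on it. By \eqref{eq:image}, the factor has dimension at least
\begin{equation}\label{eq:contact}
4de_z+\nu_z-n_zA(E_j).
\end{equation}

Finally, put $e'=e-\sum_{z\in\Sigma}e_z$. The pairs consisting of a divisor $B$ of degree $e'$ on $C^\circ\setminus\Sigma$ and a map $4B\to Z^\circ$ form a smooth scheme of dimension $e'+4de'$. The condition that $H$ cut out $B$ is given locally by $e'$ equations and an open condition. So each component $\cY$ of the resulting set has dimension at least $4de'$. Here $\ord(\Omega)\leq0$. By \eqref{eq:image}, the components of the last factor have dimension at least $4de'+\nu'$. Adding this to \eqref{eq:bad} and \eqref{eq:contact}, and using Lemma \ref{lem:curve}, we get the result.
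\end{proof}

\begin{lemma}\label{lem:collide}
For some $e$, the set $\overline{\cG_e}$ meets $\{\tau=0\}$. For the least such $e$, the divisor $D$ is supported at $o$ at every point of $\overline{\cG_e}\cap\{\tau=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curve}(1), the map $\tau^Mu_0$ extends to a morphism $\cC\to Z$. The pull-back of $H$ is homogeneous and is nonzero on $\cC_0$. So its zero scheme is a relative Cartier divisor, finite over $\A^1$. This gives a section $\A^1\to\cN_e$ with $e=M\deg H$, whose points over $\tau\neq0$ are good.

Now let $e$ be minimal, and take a closed point of $\overline{\cG_e}$ with $\tau=0$. There is a morphism $\Spec k[[\varpi]]\to\cN_e$ sending the closed point to it and the generic point into $\cG_e$. The corresponding divisor is finite over $k[[\varpi]]$, so it is a disjoint union of local schemes. Let $D'$ be the one containing $o$, and let $e'$ be its degree. All points of $\Sigma$ specialize to $o$, so they lie on $D'$. Restricting $u$ to $4D'$ therefore gives a morphism $\Spec k[[\varpi]]\to\cN_{e'}$ whose generic point is still good. By minimality, $e'=e$.
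\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Take $e$ minimal as in Lemma \ref{lem:collide}. Let $W$ be a component of $\overline{\cG_e}$ meeting $\{\tau=0\}$. Let $W_0$ be a component of the intersection, with its reduced structure. Then $\dim W_0=\dim W-1$.

At a point of $W_0$, the divisor $D$ has a local equation $\eta\in\cO_{\cC_0,o}$ lifting $u^*H$. The colength of a nonzero element of $\cO_{\cC_0,o}$ is its order in $t$, so $\ord_t\eta=e$. Pulling back to the normalization thus gives a morphism
$$W_0\longrightarrow J_{4e}(V).$$
Along its image, each factor $\psi$ of $H$ has order $|\psi|$.

The fibres of this morphism have dimension at most $(d+c)g$. Indeed, the image jet determines $\eta$ up to a factor congruent to $1$ modulo $t^{3e}$. Since $e\geq Nb_1\geq2g$, such a factor is a unit of $\cO_{\cC_0,o}$, so $D$ is determined. Next, $\cO_{4D}\to k[t]/(t^{4e})$ is a map between spaces of the same dimension, and its cokernel has dimension at most $g$. So its kernel has dimension at most $g$, and each of the $d+c$ coordinates of $u$ is determined up to this kernel.

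Apply Lemma \ref{lem:upper} to a dense locally closed subset of the image. We get a divisorial valuation $w$ with $w(\psi)=|\psi|$ for all factors $\psi$ of $H$. Hence $a_w(\theta)=a_w(\Omega)/r-\nu(W)$, and
$$\dim W-1-(d+c)g\leq4de-a_w(\Omega)/r+\nu(W).$$
Comparing this with Lemma \ref{lem:lower}, we obtain
\begin{equation}\label{eq:A}
a_w(\Omega)/r\leq N\bigl(A(v_1)+A(v_2)+(d+c+2)\varepsilon\bigr).
\end{equation}
The number $|s_i|$ is constant on $W$. We compute it at a good point and keep only the contributions of $\Sigma_1\cup\Sigma_2$. This gives
\begin{equation}\label{eq:s}
w(s_i)=|s_i|\geq N\bigl(v_1(s_i)+v_2(s_i)\bigr).
\end{equation}

Let $v$ be the restriction of $w/N$ to $k(X)$. Choose $\xi\in R_1$ not vanishing at the centre of $v$, and put $\lambda=w(\xi)/(rN)\geq0$. Then $w(s_i)/N=v(s_i)+rm\lambda$. By Lemma \ref{lem:restrict} and the definition of $\Omega$, the valuation $v$ is divisorial and $A(v)+\lambda\leq a_w(\Omega)/(rN)$. As $\varepsilon$ is arbitrarily small, \eqref{eq:A} and \eqref{eq:s} prove the proposition.
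\end{proof}

We now bring in the group. Fix $m\geq1$ and $0<\kappa\leq1$. For a filtration $F$ of $R_m$, put
$$
\Phi(F)=\inf\bigl\{A(v)+\kappa\lambda\ :\ v+rm\lambda\geq F\text{ on }R_m\bigr\}-\kappa\,\frac{\mean(F)}{rm},
$$
where $v$ runs over divisorial valuations and $\lambda$ over $\R$. Since $R_m$ has no base point, the constraint forces $rm\lambda\geq\min F$. So $\Phi(F)$ is finite. Clearly $\Phi$ is Lipschitz for the distance $\sup|F-F'|$. The natural action of $G$ on $R_m$ preserves $\Phi$ and $\|\cdot\|$.

\begin{lemma}\label{lem:invariant}
If $\Phi$ takes a negative value, then it takes a negative value on a $G$-invariant filtration.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be filtrations with a common adapted basis $(s_i)$. Let $F$ be the filtration adapted to this basis with $F(s_i)=(F_1(s_i)+F_2(s_i))/2$. Suppose that $v_j+rm\lambda_j\geq F_j$, and let $(v,\lambda)$ be given by Proposition \ref{prop:sum} for $v_1/2$ and $v_2/2$. The inequality
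$$v+rm\bigl(\lambda+(\lambda_1+\lambda_2)/2\bigr)\geq F$$
holds on the basis, hence on all of $R_m$. Since $\kappa\lambda\leq\lambda$, we conclude that
$$2\Phi(F)\leq\Phi(F_1)+\Phi(F_2).$$

Choose $\eta>0$ such that the set $\{\Phi\leq-\eta\}$ is nonempty, and let $\mu$ be the infimum of $\|\cdot\|^2$ on it. If $F_1$ and $F_2$ belong to this set, so does $F$. Therefore
$$\sup|F_1-F_2|^2\leq\sum_i\bigl(F_1(s_i)-F_2(s_i)\bigr)^2=2\|F_1\|^2+2\|F_2\|^2-4\|F\|^2\leq2\|F_1\|^2+2\|F_2\|^2-4\mu.$$
So a minimizing sequence converges uniformly. Its limit is a filtration, and it is the only element of least norm in $\{\Phi\leq-\eta\}$. Being unique, it is fixed by $G$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\delta(X,\Delta)<\kappa<1$ and $\varepsilon>0$. Choose a prime divisor $E_0$ with $A(E_0)<\kappa S(E_0)$. Take $m$ so large that $A(E_0)<\kappa S_m(E_0)$ and Lemma \ref{lem:uniform} applies. Then $\Phi(\ord_{E_0})<0$. By Lemma \ref{lem:invariant}, there are a $G$-invariant filtration $F$ and a pair $(v,\lambda)$ such that
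\begin{equation}\label{eq:destab}
v+rm\lambda\geq F,\qquad A(v)+\kappa\lambda<\kappa\mean(F)/(rm).
\end{equation}

We first make $v$ invariant under the identity component $G^\circ$. Write $v=b\ord_E$, and let $w=b\ord_{G^\circ\times E}$ on $G^\circ\times X$. Let $v'$ be the restriction of $w$ along the action map $G^\circ\times X\to X$. It is $G^\circ$-invariant, and $v'(s)=v(g^*s)$ for general $g\in G^\circ$. Hence $v'+rm\lambda\geq F$. The action map differs from the second projection by an automorphism of the pair $(G^\circ\times X,G^\circ\times\Delta)$, for which $w$ has log discrepancy $A(v)$. By Lemma \ref{lem:restrict}, $v'$ is divisorial and $A(v')\leq A(v)$. So we may replace $v$ by $v'$ in \eqref{eq:destab}.

The two inequalities in \eqref{eq:destab} are incompatible if $v$ is trivial. Thus $v=b\ord_E$ with $b>0$, and the $G$-orbit $\bE$ of $E$ is finite. Since $F$ is invariant, $b\ord_\bE+rm\lambda\geq F$. Taking means and using \eqref{eq:destab}, we get
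$$A(\bE)<\kappa S_m(\bE)\leq\kappa(1+\varepsilon)S(\bE).$$
Letting $\varepsilon\to0$ and $\kappa\to\delta(X,\Delta)$ gives $\delta_G\leq\delta$.
\end{proof}

\section{Consequences and an example}

\begin{corollary}\label{cor:homogeneous}
A Fano variety whose automorphism group acts transitively is K-semistable. This applies to every flag variety, and to every Fano variety $G/P$ with $P$ a non-reduced parabolic subgroup scheme.
\end{corollary}

\begin{proof}
The centres of the members of an invariant divisor would form a proper, nonempty, invariant closed subset. So there is no invariant divisor.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $\pi:(X,\Delta)\to(X',\Delta')$ be a finite Galois cover of log Fano pairs, with group $G$, such that $K_X+\Delta=\pi^*(K_{X'}+\Delta')$. Then
$$\min(\delta(X,\Delta),1)\geq\min(\delta(X',\Delta'),1),$$
with equality if $p$ does not divide the order of $G$.
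\end{corollary}

\begin{proof}
A $G$-invariant divisor $\bE$ over $X$ is the set of all prime divisors above one prime divisor $E'$ over $X'$. Let $i$ be their ramification index. The pull-back of $E'$ is $i\sum_{E\in\bE}E$, and pull-back multiplies volumes by $\deg\pi$. Hence $S(\bE)=iS(E')$. Lemma \ref{lem:restrict} gives $A(\bE)\geq iA(E')$, and the Hurwitz formula gives equality in the tame case. Now apply the Main Theorem.
\end{proof}

For instance, the Fermat hypersurface of degree $q$ in $\PP^{n+1}$ is K-semistable whenever $2\leq q\leq n+1$ and $p\nmid q$. Indeed, it is a crepant Galois cover of $(\PP^n,(1-1/q)B)$, where $B$ is a union of $n+2$ hyperplanes in general position. This boundary equals $aD$, where $0<a<1$ and $D=\frac{n+1}{n+2}B$ is anticanonical and log canonical. The boundary therefore multiplies $S$ by $1-a$, and it multiplies $A$ by at least $1-a$. So the pair is K-semistable because $\PP^n$ is.

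We end with a K-semistable Fano variety whose tangent bundle is unstable. Let $X\subset\PP^p\times\PP^p$ be the smooth hypersurface
$$x_0y_0^p+\dots+x_py_p^p=0.$$
This is a standard homogeneous space of $SL_{p+1}$ with non-reduced stabilizer; see \cite[Section 1]{To} for such spaces. If $h_1,h_2$ are the hyperplane classes, then $-K_X=ph_1+h_2$ is ample. By Corollary \ref{cor:homogeneous}, $X$ is K-semistable.

The partial derivatives of the equation with respect to the $y_i$ vanish. So $TX$ contains $\mathrm{pr}_2^*T\PP^p$, which has rank $p$ and first Chern class $(p+1)h_2$. The degrees $d_i=h_i\cdot(-K_X)^{2p-2}$ are
$$
d_1=\binom{2p-2}{p-1}p^{p-3}(p^3+p-1),\qquad d_2=\binom{2p-2}{p-1}p^{p-3}(p^4-p^3+p^2).
$$
As $d_1<d_2$, the slopes satisfy
$$\mu(TX)=\frac{pd_1+d_2}{2p-1}<\frac{(p+1)d_2}{p}=\mu(\mathrm{pr}_2^*T\PP^p).$$
Thus $TX$ is not semistable with respect to $-K_X$.

\medskip

Two refinements which are known in characteristic zero \cite{Zhuang} are not proved here:
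\begin{itemize}
\item For disconnected $G$, our destabilizing divisor is a finite orbit. We do not show that a single invariant prime divisor suffices.
\item We do not show that it comes from a test configuration, and we do not treat K-polystability.
\end{itemize}

\end{document}
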